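# The Time Complexity of Asynchronous Approximate Agreement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the time that deterministic algorithms need for $\varepsilon$-approximate agreement among $n$ asynchronous processes of which $f$ may fail. Let $L=\log(1/\varepsilon)$. With $f<n/2$ crashes and all message delays at most one, the optimal time is $\Theta(1+L/\log(Ln/f))$. For $f=\Theta(n)$, this beats the best round-based algorithms by a factor of order $\log\log(1/\varepsilon)$. If faults are Byzantine, or if messages of faulty processes may be arbitrarily slow, the optimal time is $\Theta(1+L/\log(n/f))$. The lower bounds hold for arbitrary algorithms and already for a single fault. As an application, we implement lattice agreement and atomic snapshots with latency $O(\log f/\log\log f)$, where the best previous bounds were logarithmic. The latency is constant when $f\le n^{1-\delta}$ for a fixed $\delta>0$.

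## 1. Introduction

Approximate agreement asks processes with inputs in $[0,1]$ to decide on values that lie between the inputs and within $\varepsilon$ of each other. Unlike exact agreement, it can be solved in an asynchronous network with faults. The classical algorithms work in rounds: a process broadcasts its value, waits for $n-f$ values, averages them, and discards whatever arrives later. With $L=\log(1/\varepsilon)$, they need $\Theta(1+L/\log(n/f))$ rounds, and Fekete (1994) proved that no round-based algorithm does better. The usual measure of an asynchronous algorithm, however, is its running time in units of the longest message delay, and an algorithm need not work in rounds. In this paper, we determine the optimal running time over all deterministic algorithms.

For crash faults, rounds turn out not to be optimal. The optimal time is
$$\Theta\!\left(1+\frac{\log(1/\varepsilon)}{\log(n/f)+\log\log(1/\varepsilon)}\right).$$
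The gain comes from using late messages, and three obstacles stand in its way.

The first is that a process cannot wait for a missing message, because the sender may have crashed. It can give up after $K$ rounds, but a message may then meet the deadline at one process and miss it at another. We replace the deadline by a gradual discount. The later the missing values arrive, the less they count. Processes agree on the arrival round up to one, so their results differ by $O(1/K)$. If the awaited processes are alive, the wait takes constant time, however many rounds fit into it.

The second obstacle is that waiting for crashed processes costs up to $K$ units of time. We let the processes agree approximately on who has recently been alive, and wait only for most of these. A long wait then requires many new crashes, and so it happens rarely.

The third obstacle concerns the lower bound. The known arguments count rounds, and an execution with many rounds may take very little time. We construct an execution in phases, each of which consumes a constant amount of time, and bound the progress that any algorithm can make in a phase.

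The same construction shows when late messages are useless. If faults are Byzantine, or if the unit of time disregards messages of faulty processes, then the classical bound $\Theta(1+L/\log(n/f))$ is optimal among all algorithms.

Finally, we turn to lattice agreement, in which processes pool their inputs and must return comparable joins. We reduce its long-lived version to approximate agreement with $\varepsilon=1/(2f+3)$. This gives latency $O(\log f/\log\log f)$ for every $f<n/2$, both for lattice agreement and for atomic snapshots.

Section 2 sets up the model and our basic subroutine. Section 3 contains the algorithm and Section 4 the lower bounds. Section 5 treats lattice agreement, and Section 6 discusses what remains open.

### 1.1 Related Literature

Dolev, Lynch, Pinter, Stark, and Weihl (1986) introduced approximate agreement. They proved lower bounds for a restricted class of algorithms and left arbitrary algorithms open. Abraham, Amit, and Dolev (2004) reached the optimal Byzantine resilience $n>3f$. Fekete (1994) and Függer, Nowak, and Schwarz (2021) give lower bounds for asynchronous round-based algorithms. The latter authors also show that abandoning rounds helps for *asymptotic* consensus, in which values converge but no process ever decides. Our processes must decide.

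For synchronous systems, Fekete (1990) found convergence rates that correspond to our crash bound when $f$ is large. His lower bound carries over to asynchronous systems in that range. It gives nothing beyond $f+1$ rounds, after which synchronous processes can agree exactly. Our lower bound holds for every $f\ge1$, and our algorithm attains the synchronous rate without clocks.

The idea closest to our algorithm is due to Attiya, Lynch, and Shavit (1994). In shared memory, they bias decisions by counters that record relative speed, and they obtain a time bound independent of $\varepsilon$ for fault-free executions. Our discount adapts this idea, but our bound also covers executions with faults. Our stopping rule is a form of adopt-commit (Gafni, 1998). Approximate agreement on weights for processes appears in Freitas, Kuznetsov, and Tonkikh (2022). Our lower bound is a quantitative, timed version of the arguments of Fischer, Lynch, and Paterson (1985) and Moses and Rajsbaum (2002).

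Lattice agreement is due to Attiya, Herlihy, and Rachman (1995), and its long-lived version to Faleiro et al. (2012). The best asynchronous bounds in terms of $n$ and $f$ rest on the classifier of Attiya and Rachman (1998). They are $O(\log f)$ for crashes (Zheng, Garg, and Kaippallimalil, 2019), $O(\log f)$ for Byzantine faults (Attiya, Kolegain, Labourel, and Milani, 2026), and $O(\log n)$ for snapshots (Garg, Kumar, Tseng, and Zheng, 2020). Garg et al. and Bezerra, Freitas, and Kuznetsov (2024) also give bounds in terms of the actual number of crashes. Our reduction uses tagged instances, as Garg et al. do. It rounds nearby points to a common simplex, an idea familiar from Herlihy and Shavit (1999) and, in derandomization, from Hoza and Klivans (2018).

## 2. Model

### 2.1 Processes, Faults, and Time

There are $n$ deterministic processes without clocks, connected by reliable channels. A process acts when it starts and when it receives a message, possibly from itself. Local computation takes no time, and only finitely many events occur in bounded time. At most $f$ processes are faulty, where $1\le f<n/2$. The others are *correct*.

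A process that *crashes* follows the algorithm up to some point and then stops. It sends messages one after another, so it has sent an initial segment of the prescribed sequence. In particular, its last broadcast may reach only some processes. A *Byzantine* process behaves arbitrarily.

Two conventions for the unit of time are in use, and the difference matters for our results.

**Definition 1 (Timing).** An execution has *uniform timing* if every message is received within one time unit of being sent, unless its recipient has crashed by then. It has *weak timing* if this holds for all messages between correct processes.

Uniform timing is the convention of Canetti and Rabin (1993) and Lynch (1996). Weak timing is used, for instance, by Attiya et al. (2026). Neither gives an algorithm any information about time, since delays have no lower bound. Unless stated otherwise, faults are crashes and timing is uniform.

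**Definition 2 (Approximate Agreement).** Processes start at time $0$ with inputs in $[0,1]$. Every correct process must decide, any two decisions must differ by at most $\varepsilon$, and every decision must lie between the smallest and the largest input. With Byzantine faults, only inputs and decisions of correct processes count. The *time* of an algorithm is the supremum of the times at which correct processes decide.

Throughout, logarithms are binary, $\varepsilon\le1/2$, and $L=\log(1/\varepsilon)$. A part of an algorithm *takes time $d$* if the following holds: whenever every process has entered it or crashed by time $\tau$, every process has left it or crashed by time $\tau+d$. Under weak timing, this phrase refers to correct processes only. Such times add up over consecutive parts.

### 2.2 Limits of Round-Based Algorithms

In a *round*, a process broadcasts a message and waits for the first $n-f$ messages of that round. Messages of later rounds are stored until needed. A round takes time $1$. Because $n>2f$, any two sets of $n-f$ senders intersect.

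In a *midpoint round*, a process replaces its value by the average of the smallest and the largest of the $n-f$ values. In a *mean round*, it takes their mean. The following facts are standard; for (iii), see Attiya and Welch (2004).

**Proposition 1.**

(i) *A midpoint round keeps all values within their previous range and shrinks its length by a factor of at least $2$.*

(ii) *The same holds for a mean round, with the factor $(n-f)/f$.*

(iii) *Suppose that in three consecutive rounds each process sends all it knows. Then there are $n-f$ processes whose first-round messages are known to every process that completes the third round.*

**Proof.** (i) Let the values lie in $[a,b]$. Any two processes use a common value $c$, so both midpoints lie in $[(a+c)/2,(b+c)/2]$.

(ii) Each of two sets of $n-f$ senders has at most $f$ members outside the other.

(iii) We may assume that some process completes the second round. If $i$ completes it, let $V_i$ be the set of $n-f$ senders it used. For any other $i$, let $V_i$ be a copy of one of these sets. Some process $h$ lies in at least $n-f$ of the $n$ sets $V_i$. Hence any $n-f$ senders of the third round include an $i$ with $h\in V_i$. This $i$ completed the second round, so its message contains the $n-f$ first-round messages that $h$ used. □

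**Example 1.** Let $n=3$ and $f=1$, with inputs $0,0,1$. In a midpoint round, process 1 may use the values of processes 1 and 2, while the others use those of processes 2 and 3. The new values are $0,\frac12,\frac12$. Yet, if nobody crashes, everybody learns all inputs within the same time unit and could compute their mean $\frac13$.

One might run midpoint rounds as a timer, and output $\frac13$ if all inputs arrive within $K$ rounds. This fails. The last input may reach process 1 just before its deadline and process 2 just after. They then output $\frac13$ and, possibly, $0$. □

### 2.3 Races

Our basic subroutine removes this discontinuity. It races midpoint rounds against an outside rule, specified later, that may at some point *offer* a process a number called a *hint*.

**Definition 3 (Race).** Fix an integer $K\ge2$. A process enters the race with a value $x$, sets $v:=x$ and $u:=\bot$, and does the following for $k=1,\dots,K$.

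1. If $u=\bot$ and it has been offered a hint, it sets $u$ to that hint. It broadcasts $(k,v,u)$.
2. It waits for $n-f$ messages of round $k$ and sets $v$ to the midpoint of their values. If $u=\bot$ and one of these messages carries a hint, it sets $u$ to that hint.
3. If $k=K$, it returns $v$. If $k<K$ and all $n-f$ messages carry hints, it broadcasts $(k+1,v,u)$ and returns
$$\frac kK\,v+\Bigl(1-\frac kK\Bigr)u .$$

**Proposition 2.** *Suppose that all entering values and all hints lie in an interval $J$ of length $D$, and that any two hints differ by at most $\eta D$.*

(i) *All returned values lie in $J$, and any two differ by at most $\bigl(\eta+\frac{3}{2K}\bigr)D$.*

(ii) *The race takes time $K$. A process that returns has broadcast a message for every round in which any process ever waits.*

(iii) *Suppose that every process has entered or crashed by time $\tau$, and that every process still in the race at time $\tau+1$ has been offered a hint by then. Then every process has returned or crashed by time $\tau+5$.*

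**Proof.** Let $k^*$ be the smallest round in which some process returns, and $k^*=K$ if none does. Suppose $k^*<K$. Then $n-f$ messages of round $k^*$ carry hints, so every process that completes this round holds a hint. Hence all messages of round $k^*+1$ carry hints, and every process that completes round $k^*+1$ returns. In all cases, processes return only in rounds $k^*$ and $\bar k:=\min\{k^*+1,K\}$.

(i) Returned values are convex combinations of points of $J$. Let $J_k$ be the range of the values $v$ computed in round $k$. By Proposition 1(i), these intervals are nested and $|J_k|\le2^{-k}D$.

If $k^*=K$, two returned values differ by at most $2^{-K}D\le D/K$. Otherwise, every returning process holds a hint. Let two processes return $z$ and $z'$ in rounds $k\le k'\le k+1$, and put $\lambda=k/K$ and $\lambda'=k'/K$. Their values $v,v'$ both lie in $J_k$, and
$$z-z'=\lambda(v-v')+(1-\lambda)(u-u')+(\lambda-\lambda')(v'-u').$$
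The three terms are bounded in absolute value by $k2^{-k}D/K\le D/(2K)$, by $\eta D$, and by $D/K$.

(ii) No process waits in a round beyond $\bar k$. By step 3, a process that returns has broadcast for all rounds up to $\bar k$.

Now suppose that by time $t$ every process has completed round $k-1$, returned, or crashed. If anybody waits in round $k$, then all correct processes have broadcast for round $k$ by time $t$. So by time $t+1$ every process has completed round $k$, returned, or crashed. Applying this $K$ times proves the time bound.

(iii) Let $r$ be the highest round for which a message is sent by time $\tau+1$. We claim that by time $\tau+2$ every process has completed round $r-2$, returned, or crashed. This is trivial for $r\le2$.

For $r\ge3$, the sender of a round-$r$ message had received round-$(r-1)$ messages from $n-f$ processes. Each of these had finished its broadcasts for all rounds up to $r-2$. These broadcasts arrive by time $\tau+2$, which proves the claim.

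By the argument for (ii), every process has completed round $r+1$, returned, or crashed by time $\tau+5$. All messages of round $r+1$ are sent after time $\tau+1$ and therefore carry hints. So a process that completes round $r+1$ returns. □

**Example 1 (Continuation).** Offer a process the mean of the inputs once it has received all three. Then $\eta=0$, and the returned values differ by at most $3/(2K)$ in every execution. If nobody crashes, the race takes time $5$, regardless of $K$. □

## 3. Fast Approximate Agreement

The hints in Example 1 never appear once a process has crashed. To obtain hints despite crashes, we periodically give weight to the processes that are still alive.

**Definition 4 (Discounted Averaging).** Let
$$K=\max\{196,\lceil L^{1/4}\rceil\},\qquad E=\Bigl\lceil \frac{2L}{K\log K}\Bigr\rceil .$$
Each process $p$ starts with its input as its value, runs $E$ *epochs*, and decides its final value. An epoch has three parts.

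1. *Roll call.* For three rounds, $p$ broadcasts the list of processes that it knows to have begun this epoch, including itself, and merges the lists it receives. It then sets $w_p(j)=1$ if $j$ is on its list, and $w_p(j)=0$ otherwise.
2. *Weights.* It runs $\lceil\log K\rceil$ midpoint rounds on the vector $w_p$, coordinate by coordinate.
3. *Races.* It runs $K$ races in succession. It enters each with its current value, which it then replaces by the returned value.

Hints are offered as follows. In a given race, let $x_j$ be the entering value of $j$. Let $H$ be the set of processes whose first-round message $p$ has received so far, *including late ones*. As soon as $\sum_{j\notin H}w_p(j)\le n/K$, process $p$ is offered the hint
$$\frac{\sum_{j\in H}w_p(j)\,x_j}{\sum_{j\in H}w_p(j)} .$$

**Theorem 1.** *For $f<n/2$ crashes and uniform timing, approximate agreement can be solved in time*
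$$O\!\left(1+\frac{L}{\log(Ln/f)}\right).$$

**Proof.** We distinguish two cases.

*Case 1: $n/f\ge\max\{3,L\}$.* By Proposition 1(ii), $\lceil L/\log(n/f-1)\rceil$ mean rounds suffice. This is within the bound because $\log(Ln/f)\le2\log(n/f)\le4\log(n/f-1)$.

*Case 2: $n/f<\max\{3,L\}$.* Here $\log(Ln/f)\le2\log(2L)$. It suffices to show that discounted averaging is correct and takes time $O(1+L/\log(2L))$.

*Weights.* By Proposition 1(iii), some $n-f$ processes are on all lists after the roll call. By Proposition 1(i), the final weights of any processes $p,q$ satisfy
$$\sum_j w_p(j)>\frac n2,\qquad \max_j|w_p(j)-w_q(j)|\le\frac1K .$$
Moreover, $w_p(j)>0$ only if $j$ has begun the epoch.

*Agreement.* Consider a race whose entering values span an interval of length $D$. Let $a$ be $w_p$ restricted to the set $H$ that defines $p$'s hint, with zeros elsewhere. Define $b$ likewise for $q$. Then
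$$\|a-b\|_1\le\|a-w_p\|_1+\|w_p-w_q\|_1+\|w_q-b\|_1\le\frac{3n}K,$$
and $\|a\|_1,\|b\|_1\ge n/2-n/K\ge n/4$. In particular, hints are well defined. It follows that
$$\left\|\frac a{\|a\|_1}-\frac b{\|b\|_1}\right\|_1\le\frac{2\|a-b\|_1}{\|a\|_1}\le\frac{24}K .$$
The two hints are averages of entering values under these two probability vectors. So they lie in the interval and differ by at most $12D/K$.

By Proposition 2(i), each race keeps the values within their range and multiplies its length by at most $14/K\le K^{-1/2}$. After $KE$ races, the length is at most $2^{-L}=\varepsilon$.

*Time.* The first two parts of an epoch take time $3+\lceil\log K\rceil\le K$. By Proposition 2(ii), every epoch takes time $K+K^2\le2K^2$.

A process *crashes in* an epoch if it begins that epoch and does not finish it. Call an epoch *quiet* if at most $n/K$ processes crash in it. Each process crashes in at most one epoch, so fewer than $K/2$ epochs are not quiet.

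Consider a race in a quiet epoch, and suppose that every process has entered it or crashed by time $\tau$. Let $j$ have positive weight at some process and not crash in this epoch. Then $j$ has broadcast its first-round message by time $\tau$. So at time $\tau+1$, a process still in the race misses weight at most $n/K$ and has been offered a hint. By Proposition 2(iii), the race takes time $5$. Hence a quiet epoch takes time $6K$.

The total time is at most
$$6KE+K^3\le\frac{12L}{\log K}+6K+K^3=O\!\left(1+\frac L{\log(2L)}\right).\qquad\square$$

The values never affect when a process sends, waits, or returns. The algorithms in both cases can therefore be run on vectors, with the same time bound and with agreement and validity in each coordinate.

## 4. Lower Bounds

Fix an algorithm with time $T$. Note first that $T\ge1$. If all delays equal one, a process that decides earlier has received nothing, so by validity it decides its own input. This violates agreement when the inputs include $0$ and $1$.

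Partition the processes into $g=\lceil n/f\rceil$ nonempty *groups* of size at most $f$. Then $3\le g\le2n/f$.

A *configuration* consists of the states of the processes and the messages in transit. An *initial* configuration is one in which every process has just performed its starting action. In a *sweep*, each process receives the messages that were in transit to it when the sweep began, except for any that the sweep *holds*. It receives them in order of sender and, for each sender, in the order of sending. Messages sent during the sweep remain in transit.

Let $\operatorname{val}(C)$ be the decision of process 1 when configuration $C$ is followed by sweeps that hold nothing. These executions have no faults. They are the only executions in which we use agreement and validity.

**Definition 5 (Twins and Phases).** Let $G$ be a group. Two configurations reached by sweeps are *$G$-twins* if:

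- they agree on the states of all processes outside $G$, and on the messages in transit between such processes; and
- in both, every message in transit from $G$ was sent in the last sweep, or at the start if there has been no sweep.

A *phase of length $k$ for $G$* consists of $k$ sweeps. The first $k-1$ hold all messages from $G$ to other groups. The last holds those from $G$ to some of the other groups. Nothing else is held.

Members of $G$ keep receiving messages and taking steps during such a phase.

**Proposition 3.** *Let $C,C'$ be $G$-twins with $\Delta:=|\operatorname{val}(C)-\operatorname{val}(C')|>4\varepsilon$. Then no process outside $G$ has decided in $C$ or $C'$. Moreover, there are a group $G'\ne G$ and an integer $1\le k\le T$ such that two phases of length $k$ for $G$, both starting from $C$ or both from $C'$, lead to $G'$-twins $D,D'$ with*
$$|\operatorname{val}(D)-\operatorname{val}(D')|\ge\frac{\Delta}{8gk^2}.$$

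**Proof.** A process outside $G$ that has decided has the same decision in both twins. Agreement would then give $\Delta\le2\varepsilon$, which proves the first claim.

Continue $C$ by sweeps that hold all messages from $G$ to other groups. Processes outside $G$ cannot distinguish this from an execution in which the members of $G$ crashed just before the last sweep leading to $C$, or at the start if $C$ is initial. In that execution, place all events up to $C$ at time $0$ and the $i$-th further sweep at time $i$. This timing is uniform. So a fixed process $q\notin G$ decides some $z$ within $N=\lfloor T\rfloor$ sweeps.

Because $C$ and $C'$ are twins, $q$ decides the same $z$ within $N$ such sweeps from $C'$. Exchanging the twins if necessary, assume $|\operatorname{val}(C)-z|\ge\Delta/2$.

List the other groups as $A_1,\dots,A_{g-1}$. For $1\le k\le N$ and $0\le i\le g-1$, let $C(k,i)$ result from $C$ by the phase of length $k$ whose last sweep holds the messages from $G$ to $A_1,\dots,A_i$. By the definition of $\operatorname{val}$,
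$$\operatorname{val}(C(1,0))=\operatorname{val}(C),\qquad \operatorname{val}(C(k+1,0))=\operatorname{val}(C(k,g-1)).$$
Process $q$ has decided $z$ in $C(N,g-1)$, so $\operatorname{val}(C(N,g-1))$ is within $\varepsilon$ of $z$. Therefore
$$\sum_{k=1}^N\sum_{i=1}^{g-1}\bigl|\operatorname{val}(C(k,i))-\operatorname{val}(C(k,i-1))\bigr|\ge\frac\Delta2-\varepsilon\ge\frac\Delta4 .$$
Since $\sum_{k,i}1/(2gk^2)<1$, some term is at least $\Delta/(8gk^2)$.

The two configurations in this term differ only through what $A_i$ received in the last sweep. That sweep held no message from $A_i$. Hence they are $A_i$-twins. □

**Theorem 2.** *For $f\ge1$ crashes and uniform timing, every approximate agreement algorithm has time*
$$\Omega\!\left(1+\frac{L}{\log(Ln/f)}\right).$$

**Proof.** Change the inputs from $0$ to $1$ one group at a time. By validity, $\operatorname{val}$ goes from $0$ to $1$. So for some group $G_1$ there are initial $G_1$-twins whose values differ by $\Delta_0\ge1/g$.

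As long as $\Delta_{j-1}>4\varepsilon$, apply Proposition 3. This yields a phase $j$ of length $k_j\le T$ for $G_j$, a group $G_{j+1}\neq G_j$, and $G_{j+1}$-twins whose values differ by $\Delta_j\ge\Delta_{j-1}/(8gk_j^2)$.

Suppose $\Delta_0,\dots,\Delta_{m-1}>4\varepsilon$ for some $m\ge1$. Let $\alpha_m$ be the execution that reaches one of the $G_m$-twins through phases $1,\dots,m-1$ and then holds nothing. No process outside $G_m$ has decided by the end of phase $m-1$.

Regard the starting actions as phase $0$, and each sweep after phase $m-1$ as a further phase. Consecutive phases never hold messages of the same group. A message sent in phase $j$ is thus delivered by the first sweep of phase $j+2$ at the latest. Placing all events of phase $j$ at time $j/2$ therefore gives uniform timing. Some process decides at time $m/2$ or later, so $m\le2T$.

From now on, let $m$ be the first index with $\Delta_m\le4\varepsilon$. We have shown that it exists and that $m\le2T$. By construction,
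$$\frac1{4\varepsilon}\le g\prod_{j=1}^m 8gk_j^2 .\tag{1}$$
Using $1\le k_j\le T$, we obtain $L-2\le3T\log(8gT^2)$.

If $T>L$, the theorem is immediate. Otherwise, $8gT^2\le16(n/f)L^2\le(Ln/f)^6$, and so
$$T\ge\frac{L-2}{18\log(Ln/f)} .$$
Together with $T\ge1$, this proves the theorem. □

### 4.1 Byzantine Faults and Weak Timing

In the last proof, a long phase costs no more time than a short one. This changes if the held group may be faulty while remaining active.

**Theorem 3.** *The optimal time of approximate agreement is*
$$\Theta\!\left(1+\frac L{\log(n/f)}\right)$$
*for $f<n/2$ crashes under weak timing, and for $f<n/3$ Byzantine faults under either timing.*

**Proof.** The upper bounds are known. For crashes, use midpoint rounds if $n<3f$ and mean rounds otherwise. For Byzantine faults with $n>5f$, each round of the algorithm of Dolev et al. (1986) shrinks the range of correct values by the factor $\lceil(n-3f)/(2f)\rceil$. For $3f<n\le5f$, each constant-time iteration of the algorithm of Abraham et al. (2004) halves it. These algorithms wait only for correct processes, so the bounds hold under weak timing.

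For the lower bound, note that both models allow all crash executions with uniform timing. Hence the construction in the proof of Theorem 2 applies and gives (1). Assume $m\ge1$ for now, and give $\alpha_m$ a new timing.

Fix a group $B$ and declare it faulty. Divide $\alpha_m$ into *slots* as follows. The starting actions form slot $0$. Each phase for a group other than $B$ is one slot. Every other sweep is a slot of its own. Place slot $s$ at time $s/2$.

A message from outside $B$ that is not held is delivered in the next sweep. If it is held, the phase holding it is a single slot, namely the one in which it was sent or the next one. It is then delivered by the first sweep after that slot. So messages from outside $B$ have delay at most one.

Messages from $B$ may be slower, but both models permit this. Under weak timing, the members of $B$ follow the algorithm and crash after everybody has decided. With Byzantine faults, they postpone sending each message until it is to be delivered.

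Since $g\ge3$, some process lies outside $B\cup G_m$. It is correct and has not decided by the end of phase $m-1$. Counting slots gives
$$2T\ge\sum_{j<m}\bigl(1+(k_j-1)\,\mathbf 1[G_j=B]\bigr).$$
Put $s_j=1+(k_j-1)/g$. Averaging over the $g$ choices of $B$ yields $\sum_{j<m}s_j\le2T$.

We have $k_j\le gs_j$, and $s^2\le4^s$ for $s\ge1$. Hence $8gk_j^2\le(32g^3)^{s_j}$. Also $g\cdot8gk_m^2\le8g^2T^2\le(32g^3)^T$. Substituting in (1),
$$\frac1{4\varepsilon}\le(32g^3)^{3T}.$$
This also holds when $m=0$. Since $\log(32g^3)\le11\log(n/f)$, we get $T\ge(L-2)/(33\log(n/f))$. Together with $T\ge1$, this proves the bound. □

## 5. Lattice Agreement and Atomic Snapshots

We return to crash faults and fix a join semilattice. In this section, processes also act when they receive a call.

**Definition 6 (Generalized Lattice Agreement).** Each process may call $\mathsf{propose}(v)$ repeatedly, one call at a time. A call returns the join of some of the values proposed so far, including $v$. Any two returned values must be comparable, and the values returned to one process must not decrease. The *latency* is the supremum of the durations of calls by correct processes.

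Ordinary lattice agreement is the case of one call per process. Our protocol agrees approximately on which proposals are present and cuts the result at a gap.

**Definition 7 (Gap Rounding).** Processes run *instances* $1,2,\dots$ in order. On a call $\mathsf{propose}(v)$, a process creates and broadcasts an *item*. The item consists of its identity, $v$, and a *tag*, which is one plus the number of instances it has begun. Every message carries all items known to its sender.

Process $p$ begins instance $m$ once it has finished all earlier instances and either has a pending call or has received a message of instance $m$. It then does the following.

1. It runs three rounds, which serve only to exchange items.
2. It sets $y_p(x)=1$ for each known item $x$ with tag at most $m$, and $y_p(x)=0$ for all other items. It runs approximate agreement on this vector with $\varepsilon=1/(2f+3)$ and obtains $z_p$.
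3. The entries of $z_p$ divide $[0,1]$ into intervals. It lets $\theta_p$ be the midpoint of a longest one and sets
$$S_p^m=\{x: z_p(x)>\theta_p\}.$$
If its pending item is in $S_p^m$, it returns the join of the values in $S_p^m$.

All vectors have finite support. A process knows every item at which its vector is nonzero, because vectors travel together with their senders' items.

**Theorem 4.** *For $f<n/2$ crashes, generalized lattice agreement can be solved with latency*
$$O\!\left(1+\frac{\log f}{\log\bigl((n/f)\log(2f)\bigr)}\right)$$
*under uniform timing, and with latency $O(1+\log f/\log(n/f))$ under weak timing.*

**Proof.** Under uniform timing, step 2 uses the algorithm of Theorem 1. Under weak timing, it uses midpoint or mean rounds as in Theorem 3, and every process also forwards each message to all others on first receipt. Let $d$ be the time that step 2 takes. In both cases, $d$ is within the claimed bound.

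*Comparability.* Call an item *disputed* in instance $m$ if the vectors $y_p$ of that instance differ on it. We prove by induction on $m$:

- (a) At most $f$ items are disputed in instance $m$.
- (b) The sets $S_p^m$ are totally ordered by inclusion.
- (c) If $x\in S_p^m$, then in every later instance $m'$, every process $q$ has $y_q(x)=1$ and $x\in S_q^{m'}$, whenever these are defined.

For (a), only items with tag at most $m$ matter. Their creators made them before beginning instance $m$. By Proposition 1(iii), there are $n-f$ processes whose first-round messages are known to everybody who reaches step 2. None of their items is disputed.

Consider one of the other $f$ processes, say $j$, and its items with tag at most $m$. When $j$ created the last of them, it had not begun instance $m$, and all its previous calls had returned. So its earlier items belong to sets $S_j^{m'}$ with $m'<m$. By (c), they are not disputed. Thus $j$ accounts for at most one disputed item, which proves (a).

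By validity and (a), $z_p$ has at most $f$ entries strictly between $0$ and $1$. A longest interval has length at least $1/(f+1)$. So every entry of $z_p$ is at distance at least $1/(2f+2)>\varepsilon$ from $\theta_p$. By agreement, for every $q$ that finishes the instance,
$$S_p^m=\{x:z_q(x)>\theta_p\}.\tag{2}$$
Both $S_p^m$ and $S_q^m$ are therefore upper level sets of $z_q$, which proves (b).

If $x\in S_p^m$, then $x$ has tag at most $m$, and (2) gives $z_q(x)>0$. So every process that finishes instance $m$ knows $x$. In later instances all inputs at $x$ equal $1$. By validity so do all outputs, which proves (c).

By (b) and (c), all sets $S_p^m$ form a chain that increases with $m$. They contain only proposed items, and a call returns only a set containing its own item. This gives the required properties of the returned values.

*Latency.* Let a correct process $p$ create item $x$ at time $t$. Every correct process knows $x$ by time $t+1$. Let $M$ be the largest instance whose first round some process has completed by time $t+1$, and $M=0$ if there is none.

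By time $t$, process $p$ has begun at most $M+1$ instances, so $x$ has tag at most $M+2$. Every correct process begins instance $M+2$ after time $t+1$, and so its first-round message contains $x$. Any $n-f$ senders include a correct one. Hence all inputs at $x$ equal $1$ in instance $M+2$, and the call returns by the end of that instance.

It remains to show that slow processes catch up. Suppose $M\ge2$. By time $t+1$, some $n-f$ processes have begun instance $M$.

- Under uniform timing, these processes have finished all their broadcasts of earlier instances. By Proposition 2(ii), the broadcasts cover every round in which anybody waits. So by time $t+2$ every process has finished instance $M-1$ or crashed.
- Under weak timing, one of these processes is correct. It has received and forwarded $n-f$ messages for every round of the earlier instances. So by time $t+2$ every correct process has finished instance $M-1$.

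While its call is pending, $p$ begins each instance as soon as it can, and its first message reaches the others within one time unit. Each further instance therefore takes time at most $1+3+d$. The call returns by time $t+2+3(d+4)$. □

Bezerra et al. (2024, Theorem 2) show that generalized lattice agreement implements a linearizable single-writer snapshot object with one call per update or scan. Hence the bounds of Theorem 4 also hold for snapshot operations. The latency is $O(\log f/\log\log f)$ under uniform timing as $f$ grows. Under either timing, it is $O(1/\delta)$ when $f\le n^{1-\delta}$.

## 6. Discussion

Theorem 1 is consistent with Fekete's bound for round-based algorithms. Discounted averaging may run as many as $O(L^{5/4})$ rounds. Apart from a few epochs with many crashes, however, long races occur only when rounds are fast. We have not optimized constants or message sizes.

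One might hope to be much faster when no fault actually occurs, as Attiya, Lynch, and Shavit (1994) are in shared memory. The executions $\alpha_m$ in the proof of Theorem 2 are fault-free. If $T_0$ is the worst-case time of fault-free executions, that proof gives
$$L-2\le(2T_0+1)\log(8gT^2).$$
For fixed $n$, a fault-free time independent of $\varepsilon$ thus forces a worst-case time of at least $(1/\varepsilon)^{\Omega(1)}$.

Our bounds for approximate agreement are tight, but we prove no lower bound for lattice agreement. Under weak timing and with $f=\Theta(n)$, Theorem 4 gives only logarithmic latency. By Theorem 3, a faster approximate agreement subroutine cannot improve this. Whether some other method is sublogarithmic there, or with linearly many Byzantine faults, remains open.
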